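\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\PC}{\ensuremath{\mathrm{PC}}}
\newcommand{\SA}{\ensuremath{\mathrm{SA}}}
\newcommand{\SOS}{\ensuremath{\mathrm{SOS}}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Net}{\mathrm{Net}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator*{\avg}{avg}

\title{Pebble Games and the Bit Complexity of Refuting CNF Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using the correspondence between pebble games and paths of monomials, we prove that constant degree does not guarantee short algebraic refutations of CNF formulas. We construct 3-CNF formulas with $O(n^5\log n)$ clauses that have Sum-of-Squares refutations of degree 3, but for which every refutation of degree at most $2n$ contains a coefficient of absolute value at least $2^{2^n}$. From them we obtain 6-CNF formulas that have refutations with polynomially many monomials in Sum-of-Squares and in Polynomial Calculus over the rationals, while every refutation in these systems, of any degree, needs $2^{\Omega(n)}$ bits. Such examples were known only for polynomial equations that do not come from formulas.

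We also show that Sherali--Adams does not simulate Polynomial Calculus over the reals on CNF formulas, either in degree or in size. Both results use a new translation of quadratic equations into 3-CNF formulas that preserves lower bounds for Sherali--Adams and Sum-of-Squares.
\end{abstract}

\section{Introduction}

Algebraic proof systems certify that a formula is unsatisfiable by reasoning with polynomials. Three of the best studied are Polynomial Calculus (\PC), Sherali--Adams (\SA) and Sum-of-Squares (\SOS); see \cite{FKP19} for an overview. Much of their appeal comes from the fact that a refutation of degree $d$ in $N$ variables involves only $N^{O(d)}$ different monomials. One can search for it with the Gr\"obner basis algorithm \cite{CEI96}, with linear programming or with semidefinite programming, respectively.

Counting monomials ignores the length of the coefficients. This is harmless for \SA, since a feasible linear program has a solution with polynomially many bits. O'Donnell \cite{OD17} pointed out that it is not harmless for \SOS: a chain of repeated squarings can force a certificate of degree 2 to have doubly exponential coefficients. Raghavendra and Weitz \cite{RW17} showed that this also happens over Boolean variables, and that a moderate increase of the degree does not help. Hakoniemi \cite{Hak21} gave the strongest form of the result. He constructed quadratic equations over Boolean variables that have refutations of degree 2 in \SOS\ and in \PC\ over $\mathbb Q$, while all their refutations in these systems need exponentially many bits. Conditions under which small coefficients do suffice can be found in \cite{RW17,BMV25}.

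None of these examples is the translation of a CNF formula. The case of CNF formulas, which is the central one in proof complexity, was left open. For such formulas it is known that low degree \SA\ refutations may need coefficients of exponential magnitude \cite{GHJ24}, but these numbers still have polynomially many bits.

The same gap appears when the systems are compared. Berkholz \cite{Ber18} proved that \SOS\ simulates \PC\ over the reals and that \SA\ does not. His separation replaces each variable of a pebbling formula by a sum of variables, so it does not give a CNF formula either. The pebbling formulas themselves separate Nullstellensatz from \PC\ \cite{BCIP02}, but they have narrow Resolution refutations and are therefore easy for \SA\ \cite{DMR09}. Whether \SA\ simulates \PC\ over the reals on CNF formulas has, to our knowledge, remained open.

We answer both questions. Our starting point is the idea used by Jaser and Tor\'an \cite{JT26} to relate Monomial Calculus to black pebbling, which extends the connection between Nullstellensatz and reversible pebbling from \cite{dRMNR21}. When every axiom has at most two monomials, the multiples of the axioms are the edges of a graph on the monomials. A refutation has to contain a path in this graph, and such a path is a pebbling strategy.

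\subsection{Our Results}

In Section~\ref{sec:squaring} we apply this idea to the equations for repeated squaring, essentially those of \cite{Hak21}. Here a monomial is a configuration of a game in which two pebbles can be merged into one. A set of configurations that the player cannot leave gives a linear functional that satisfies all the equations exactly. Every configuration outside this set has a doubly exponentially small numerical value, and for this reason the functional is positive on squares up to a doubly exponentially small error (Theorem~\ref{thm:base}).

In Section~\ref{sec:cnf} we transfer such functionals to CNF formulas. The usual encodings of sums by counters are of no use, since they make the value of a sum available to Resolution. We express instead that two vectors have the same number of ones by connecting them with a long chain of permutation networks. The equation follows from the resulting clauses in degree 3. On the other hand, a monomial of low degree misses one of the networks, and the chain can be cut there. The main step is to show that positivity on squares survives, although different monomials of a polynomial miss different networks (Lemma~\ref{lem:net}). The translation works for all quadratic equations with small integer coefficients (Theorem~\ref{thm:encoding}). Its proof uses Kilian's randomization of a product of permutations \cite{Kil88} and the Efron--Stein decomposition \cite{ES81}. Symmetry was used to prove positivity in a related way by Potechin \cite{Pot19}.

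Section~\ref{sec:bounds} contains the consequences. Theorem~\ref{thm:bits} gives 3-CNF formulas with \SOS\ refutations of degree 3 that need doubly exponential coefficients, even if the degree is allowed to be a fixed power of the formula size. Theorem~\ref{thm:bitsize} removes the restriction on the degree. It separates monomial size exponentially from bit size on CNF formulas, for \SOS\ and for \PC\ over $\mathbb Q$. Finally, Theorem~\ref{thm:SA} gives CNF formulas that are easy for \PC\ over every field and hard for \SA, in degree and in size.

\section{Preliminaries}

\subsection{Pebble Games}

We need a game in which a vertex can hold several pebbles.

\begin{defi}[Merging game]
The game is played on the vertices $0,\dots,L$. A \emph{configuration} is a vector $\kappa\in\mathbb N^{L+1}$, where $\kappa_i$ is the number of pebbles on $i$. Its \emph{space} is $\sum_i\kappa_i$ and its \emph{weight} is $\wt(\kappa)=\sum_i\kappa_i2^i$. There are two kinds of moves.
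\begin{description}
\item[Placement or removal:] A pebble is placed on vertex $0$, or removed from it.
\item[Merging or splitting:] Two pebbles on $i$ are replaced by one pebble on $i+1$, or conversely.
\end{description}
\end{defi}

One can think of pebbling a complete binary tree with reversible sliding moves, recording only the number of pebbles on each level. The merging move is also the move of graph pebbling \cite{Chu89}.

\subsection{Formulas and Polynomials}

A clause $C$ is translated into the polynomial $p(C)=\prod_{x\in C}(1-x)\prod_{\bar y\in C}y$, which is 1 if $C$ is false and 0 otherwise. We identify a CNF formula with the set of these polynomials.

Polynomials in Boolean variables are regarded as functions on the Boolean cube, so all identities hold modulo the axioms $x^2-x$. Each polynomial $p$ has a unique multilinear form, and $\|p\|$ denotes the sum of the absolute values of its coefficients. Note that $\|pq\|\le\|p\|\,\|q\|$. A \emph{conjunction} is a product of distinct literals $x$ or $1-x$. A conjunction of $e$ literals has norm at most $2^e$. We write $|a|$ for the sum of the entries of a vector $a$, and $(r)_e=r(r-1)\cdots(r-e+1)$.

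\begin{defi}[XOR substitution]
For a CNF formula $F$, the formula $F[\oplus]$ has two variables $x',x''$ for each variable $x$ of $F$. For every clause $C$ of $F$, consider the assignments to the corresponding pairs for which the values $x'\oplus x''$ falsify $C$. For each of them, $F[\oplus]$ contains the clause that is falsified exactly by this assignment.
\end{defi}

\subsection{Algebraic Proof Systems}

Let $\cP=\{p_1,p_2,\dots\}$ be a set of polynomials in Boolean variables.

\begin{defi}
A \PC\ refutation of $\cP$ over a field is a sequence of polynomials ending in $1$. Each of them belongs to $\cP$, or is a linear combination $\alpha p+\beta q$ of two earlier ones, or is the product of an earlier one and a literal.
\end{defi}

\begin{defi}
An \SA\ refutation and an \SOS\ refutation of $\cP$ are identities over the reals of the form
\[
-1=\sum_j r_jp_j+\sum_k\lambda_kC_k
\qquad\text{and}\qquad
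-1=\sum_j r_jp_j+\sum_k\lambda_kg_k^2,
\]
respectively. Here $\lambda_k\ge0$, the $C_k$ are conjunctions, and the $r_j$ and $g_k$ are polynomials. We call the $r_j$ the \emph{multipliers}.
\end{defi}

\begin{defi}[Complexity measures]
The \emph{degree} of a \PC\ refutation is the largest degree of a line. For \SA\ and \SOS\ it is the maximum of the numbers $\deg r_j+\deg p_j$, $\deg C_k$ and $2\deg g_k$. The polynomials in a refutation are written as linear combinations of conjunctions, and the \emph{monomial size} is the number of conjunctions written. The \emph{bit size} is the length of the refutation when all coefficients and scalars are written as fractions in binary.
\end{defi}

Allowing conjunctions amounts to allowing twin variables, and only makes the lower bounds stronger. Our upper bounds have constant degree and do not need them. The lower bounds come from the following objects.

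\begin{defi}[Designs]
A \emph{$D$-design} for $\cP$ is a linear functional $E$ on the real polynomials of degree at most $D$ such that $E[1]=1$, and $E[pr]=0$ whenever $p\in\cP$ and $\deg p+\deg r\le D$. It is \emph{nonnegative} if $E[C]\ge0$ for every conjunction $C$ of at most $D$ literals. For $\delta\geq 0$, it is \emph{$\delta$-positive} if $E[g^2]\ge-\delta\|g\|^2$ for every $g$ of degree at most $D/2$.
\end{defi}

Applying $E$ to both sides of a refutation shows that a nonnegative $D$-design excludes \SA\ refutations of degree $D$. In the same way, a $0$-positive $D$-design excludes \SOS\ refutations of degree $D$.

\section{Repeated squaring and the merging game}\label{sec:squaring}

Fix an even number $D\ge2$ and $b\in\{1,2\}$. Let $L=D+1$, $W=2^{D+1}-1$ and $c_i=b^{-2^i}$. Consider the following polynomials in variables $t_0,\dots,t_L$, which are not Boolean:
\[
q_0=bt_0-1,\qquad q_{i+1}=t_i^2-t_{i+1}\quad(0\le i<L),\qquad q_{L+1}=t_L .
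\]
We identify the monomial $t^\kappa=\prod_it_i^{\kappa_i}$ with the configuration $\kappa$, so that degree is space. A monomial multiple of one of $q_0,\dots,q_L$ joins two configurations that differ by a move. A monomial multiple of $q_{L+1}$ is a configuration with a pebble on $L$. As in \cite{JT26}, a static refutation needs a path from the empty configuration to one of these. We show next how far a path in space $D$ can go.

\begin{lem}\label{lem:pebbling}
Define a linear functional on the polynomials of degree at most $D$ by
\[
\Lambda(t^\kappa)=\begin{cases}b^{-\wt(\kappa)}&\text{if }\wt(\kappa)<W,\\ 0&\text{otherwise.}\end{cases}
\]
Then $\Lambda(1)=1$, and $\Lambda(q_jr)=0$ whenever $\deg q_j+\deg r\le D$.
\end{lem}

\begin{proof}
A sum of at most $D$ powers of two has at most $D$ ones in binary, while $W$ has $D+1$. Hence no configuration of space at most $D$ has weight $W$. A move changes the weight by at most one. So if two configurations of space at most $D$ differ by a move, their weights are both smaller or both larger than $W$.

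We can suppose that $r$ is a monomial. For $j\le L$, either $\Lambda$ vanishes on both monomials of $q_jr$, or it evaluates both at the point $(c_0,\dots,c_L)$, which is a root of $q_j$. For $j=L+1$, the monomial $q_jr$ has weight at least $2^L>W$.
\end{proof}

As in \cite{Hak21}, we now replace each $t_i$ by a shifted sum of Boolean variables.

\begin{defi}
Let $K=3D$. For $0\le i\le L$, \emph{register} $i$ consists of Boolean variables $x_{i,1},\dots,x_{i,2K}$, and $\eps_i=\sum_jx_{i,j}-K$. The system $\Sq_b(D)$ consists of the $D+3$ polynomials $e_j=q_j(\eps_0,\dots,\eps_L)$.
\end{defi}

These polynomials have degree at most 2, integer coefficients and norm $O(D^2)$.

\begin{lem}\label{lem:upper}
$\Sq_b(D)$ has an \SOS\ refutation with constant multipliers, and a \PC\ refutation over $\mathbb Q$, both of degree 2 and of monomial size polynomial in $D$. For $b=1$ the \PC\ refutation works over every field, and over $\mathbb Q$ it has polynomial bit size.
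\end{lem}

\begin{proof}
We have $\eps_0-c_0=e_0/b$ and
\[
\eps_{i+1}-c_{i+1}=(\eps_i+c_i)(\eps_i-c_i)-e_{i+1}=(\eps_i-c_i)^2+2c_i(\eps_i-c_i)-e_{i+1}.
\]
By the first identity, \PC\ derives all the polynomials $\eps_i-c_i$ in degree 2. By the second, each $\eps_i-c_i$ is a linear combination of the $e_j$ plus a nonnegative combination of squares of linear polynomials. Both refutations end with $-1=c_L^{-1}\bigl((\eps_L-c_L)-e_{L+1}\bigr)$. For $b=1$ all the $c_i$ are equal to 1.
\end{proof}

For the lower bound we use Grigoriev's theorem on the knapsack functional.

\begin{thm}[\cite{Gri01}]\label{thm:knapsack}
Let $k,d$ be positive integers and let $r$ be a real number with $d\le r\le k-d$. The linear functional on multilinear polynomials in $k$ Boolean variables that maps every monomial of degree $e$ to $(r)_e/(k)_e$ is nonnegative on $g^2$ for all $g$ of degree at most $d$.
\end{thm}

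\begin{thm}\label{thm:base}
$\Sq_b(D)$ has a nonnegative $D$-design. For $b=2$ this design is also $2^{-W}$-positive.
\end{thm}

\begin{proof}
For a multilinear monomial $\mu$ of degree at most $D$, with $k_i$ variables in register $i$, let
\[
\Sym(\mu)=\prod_{i=0}^L\frac{(K+t_i)_{k_i}}{(2K)_{k_i}},
\]
and extend $\Sym$ linearly. It does not increase the degree. For integers $-K\le t_i\le K$, the value of $\Sym(f)$ is the average of $f$ over the assignments with $\eps_i=t_i$ for all $i$. Since $D\le 2K$, these values determine $\Sym(f)$. It follows that $\Sym(e_jr)=q_j\Sym(r)$ whenever $\deg e_j+\deg r\le D$. By Lemma~\ref{lem:pebbling}, $E=\Lambda\circ\Sym$ is a $D$-design.

\textbf{Nonnegativity:} Let $C$ be a conjunction of at most $D$ literals, with $k_i$ positive and $l_i$ negative literals in register $i$. Then
\[
\Sym(C)=\prod_i\frac{(K+t_i)_{k_i}(K-t_i)_{l_i}}{(2K)_{k_i+l_i}} .
\]
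This is a positive constant times a product of at most $D$ factors $1\pm t_i/(K-j)$ with $0\le j<D$. The product has constant term 1. The absolute values of its other coefficients add up to at most $(1+\frac1{2D})^D-1<1$. As $|\Lambda(t^\kappa)|\le1$ for all $\kappa$, we get $E[C]\ge0$.

\textbf{Positivity:} Let $b=2$, and let $E^*[f]$ be the value of $\Sym(f)$ at $(c_0,\dots,c_L)$. This is the product over the registers of the functionals of Theorem~\ref{thm:knapsack}, with $k=2K$ and $r=K+c_i$. Its moment matrix for degree $D/2$ is a principal submatrix of a Kronecker product of positive semidefinite matrices. Hence $E^*[g^2]\ge0$ for $\deg g\le D/2$.

The value of $t^\kappa$ at $(c_0,\dots,c_L)$ is $2^{-\wt(\kappa)}$, which differs from $\Lambda(t^\kappa)$ by at most $2^{-W}$. For a monomial $\mu$, the polynomial $\Sym(\mu)$ is a product of factors $(K-j+t_i)/(2K-j)$ with $j<D$, so the absolute values of its coefficients add up to at most 1. Therefore $|E[\mu]-E^*[\mu]|\le2^{-W}$, and
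\[
E[g^2]\ge E^*[g^2]-2^{-W}\|g^2\|\ge-2^{-W}\|g\|^2.\qedhere
\]
\end{proof}

\section{From equations to CNF formulas}\label{sec:cnf}

We first treat a single equation $|a|=|a'|$, where $a$ and $a'$ are vectors of $m$ variables each, all distinct, and $m\geq 2$ is a power of two.

A \emph{switch} has inputs $u,v$, outputs $u',v'$ and a control variable $s$. It is described by eight clauses of width 3. They say that $(u',v')=(u,v)$ if $s=0$, and that $(u',v')=(v,u)$ if $s=1$. The Bene\v s network \cite{Ben64} has $m$ inputs, $m$ outputs and $O(m\log m)$ switches, and every permutation in $S_m$ is realized by some setting of its control variables. We fix one such setting for each permutation.

\begin{defi}
The 3-CNF formula $\Net_h(a,a')$ has \emph{layers} $w^0,\dots,w^h$ of $m$ variables each, with $w^0=a$ and $w^h=a'$. For $1\le k\le h$, \emph{block} $k$ is a Bene\v s network with inputs $w^{k-1}$ and outputs $w^k$. The formula consists of the clauses of all the switches. All its variables except $a$ and $a'$ are new.
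\end{defi}

\begin{obs}\label{obs:net}
For every switch,
\[
u'+v'-u-v=(1-s)(u'-u)+(1-s)(v'-v)+s(u'-v)+s(v'-u).
\]
Each summand is the difference of two clause polynomials. For instance, $s(u'-v)=su'(1-v)-sv(1-u')$. Adding over all switches, we see that $|a|-|a'|$ is a linear combination of the clause polynomials of $\Net_h(a,a')$ with coefficients $\pm1$.
\end{obs}

The following standard fact lets us check identities point by point.

\begin{lem}\label{lem:slice}
Let $Y$ be a set of variables containing $a$ and $a'$. Let $f$ be a polynomial over $Y$ of degree at most $e\le m$ that vanishes on all assignments with $|a|=|a'|$. Then $f=(|a|-|a'|)r$ for some $r$ of degree at most $e-1$.
\end{lem}

\begin{proof}
Expand $f$ in the monomials over the variables other than $a$ and $a'$. Each coefficient vanishes when $|a|=|a'|$, so we can suppose that there are no other variables. In terms of the $2m$ variables $v=(a,1-a')$ we have $|a|-|a'|=|v|-m$. For the monomial $v^S$ given by a set $S$,
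\[
(|v|-m)v^S=\sum_{j\notin S}v^{S\cup\{j\}}-(m-|S|)v^S .
\]
Hence we can subtract from $f$ a polynomial $(|v|-m)r$ with $\deg r\le e-1$ so that only monomials of degree $e$ remain. The result still vanishes when $|v|=m$. It must be zero, because the inclusion matrix between the $e$-subsets and the $m$-subsets of a $2m$-element set has rank $\binom{2m}{e}$ \cite{Got66}.
\end{proof}

We show next that a design cannot tell the formula from the equation.

\begin{lem}\label{lem:net}
Let $m\ge2n$ and $h>2n$. Let $\cQ$ be a set of polynomials over variables $Y$ that include $a$ and $a'$, and let $E$ be a $2n$-design for $\cQ\cup\{|a|-|a'|\}$. Then there is a $2n$-design $E'$ for $\cQ\cup\Net_h(a,a')$ with the following properties.
\begin{enumerate}
\item If $E$ is nonnegative, then so is $E'$.
\item If $E$ is $\delta$-positive and $h>2n(2n+1)$, then $E'$ is $(8h)^{2n}\delta$-positive.
\end{enumerate}
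\end{lem}

\begin{proof}
Let $Z$ be the set of assignments to $Y$ with $|a|=|a'|$. They need not satisfy $\cQ$. By Lemma~\ref{lem:slice}, $E$ takes the same value on any two polynomials of degree at most $2n$ that agree on $Z$.

Let $\Omega$ be the set of tuples $(\xi,\pi_1,\dots,\pi_h)\in Z\times S_m^h$ such that $\pi_h\cdots\pi_1a=a'$ under $\xi$. Permutations act on vectors by permuting their coordinates. Setting block $k$ according to $\pi_k$ extends $\xi$ to an assignment that satisfies $\Net_h(a,a')$, with $w^k=\pi_kw^{k-1}$. In this way every polynomial in the old and new variables is a function on $\Omega$. For a function $f$ on $\Omega$ and $\xi\in Z$, let $(Mf)(\xi)$ be the average of $f$ over the tuples with first component $\xi$.

An \emph{atom of block $k$} is a function of $\pi_k$ and $w^{k-1}$ which, for each fixed value of $\pi_k$, is $0$, $1$, a coordinate of $w^{k-1}$, or the negation of such a coordinate. Every literal over a new variable is an atom. An \emph{$e$-term} is a product of at most $e$ factors, each of which is an atom of some block or a literal over $Y$. It \emph{misses} block $k$ if none of its factors is an atom of block $k$.

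\textbf{Cutting the chain:} Let $T$ be an $e$-term that misses block $k$, and fix $\rho=(\pi_i)_{i\ne k}$. On $\Omega$ we have $w^i=\pi_i\cdots\pi_1a$ for $i<k$, and $w^i=\pi_{i+1}^{-1}\cdots\pi_h^{-1}a'$ for $i\ge k$. These substitutions turn $T$ into $0$ or into a conjunction of at most $e$ literals over $Y$. We call the result $T^{\rho}$. For $\xi\in Z$, the number of permutations $\pi_k$ that complete $(\xi,\rho)$ to an element of $\Omega$ is $|a|!\,(m-|a|)!$, whatever $\rho$ is. Therefore
\begin{equation}\label{eq:cut}
MT=\avg_{\rho\in S_m^{h-1}}T^{\rho}\qquad\text{on }Z.
\end{equation}

\textbf{The design:} Since $h>2n$, every $2n$-term misses a block. So if $f$ has degree $e\le2n$, then $Mf$ agrees on $Z$ with a polynomial over $Y$ of degree at most $e$. We define $E'[f]$ as the value of $E$ on this polynomial. The value does not depend on the polynomial chosen, so $E'$ is linear, and $E'[1]=1$.

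The clause polynomials of $\Net_h(a,a')$ vanish on $\Omega$, so $E'$ vanishes on their multiples. For $q\in\cQ$ we have $M(qr)=q\cdot Mr$, and hence $E'[qr]=0$ if $\deg q+\deg r\le2n$. Thus $E'$ is a design. A conjunction of at most $2n$ literals is a $2n$-term, so (1) follows from \eqref{eq:cut}. It remains to prove (2).

\textbf{Relabelling the layers:} For $1\le i<h$ and $\sigma\in S_m$, \emph{relabelling layer $i$} replaces $(\pi_i,\pi_{i+1})$ by $(\sigma\pi_i,\pi_{i+1}\sigma^{-1})$. This is a bijection of $\Omega$ that fixes $\xi$, replaces $w^i$ by $\sigma w^i$ and leaves the other layers unchanged. It maps an atom of block $k$ to an atom of block $k$, and to the same atom unless $i\in\{k-1,k\}$. Relabellings of different layers commute.

Let $A_if$ be the average of $f$ over all relabellings of layer $i$. The operators $A_i$ commute, and they satisfy $A_i^2=A_i$ and $M(f\cdot A_if')=M(A_if\cdot f')$. Let $g$ be a polynomial of degree at most $n$, and for $S\subseteq\{1,\dots,h-1\}$ put
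\[
g_S=\prod_{i\in S}(1-A_i)\prod_{i\notin S}A_i\;g .
\]
Then $g=\sum_Sg_S$, and $M(g_Sg_{S'})=0$ for $S\ne S'$. Hence
\begin{equation}\label{eq:orth}
M(g^2)=\sum_SM(g_S^2).
\end{equation}
An $n$-term is fixed by all but at most $2n$ of the $A_i$, so $g_S=0$ if $|S|>2n$. Each $A_i$ maps an $n$-term to an average of $n$-terms. So for $|S|\le2n$ we can write $g_S$ as a linear combination of $n$-terms whose coefficients have total absolute value at most $4^n\|g\|$.

\textbf{Finding a common cut:} Fix $S$ with $|S|\le2n$. The set $\{1,\dots,h-1\}$ contains $2n+1$ disjoint intervals of $2n$ layers each, and one of them avoids $S$. Write it as $I=\{k-n,\dots,k+n-1\}$ and let $A_I=\prod_{i\in I}A_i$. Then $A_Ig_S=g_S$. We claim that for every $n$-term $T$, the function $A_IT$ is an average of functions that are $0$ or $n$-terms missing block $k$.

This is clear if $T$ misses block $k$. Otherwise $T$ has atoms in at most $n-1$ other blocks. So it misses blocks $k_1$ and $k_2$ with $k-n\le k_1<k<k_2\le k+n$. Write $T=T_{\rm out}T_{\rm mid}$, where $T_{\rm mid}$ is the product of the atoms in the blocks strictly between $k_1$ and $k_2$. It is a function of $w^{k_1}$ and $\pi_{k_1+1},\dots,\pi_{k_2-1}$.

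The layers $k_1,\dots,k_2-1$ belong to $I$. Relabel them by independent uniform permutations $\sigma_{k_1},\dots,\sigma_{k_2-1}$. This does not change $T_{\rm out}$. The arguments of $T_{\rm mid}$ become $\sigma_{k_1}w^{k_1}$ and the permutations $\sigma_j\pi_j\sigma_{j-1}^{-1}$ for $k_1<j<k_2$. These permutations are uniform, and they are independent of each other and of $\sigma_{k_1}$. Moreover $|w^{k_1}|=|a|$, so $\sigma_{k_1}w^{k_1}$ has the same distribution as $\sigma_{k_1}a$. Thus the average of $T_{\rm mid}$ does not change if we evaluate it on $\sigma a$ and on fresh uniform permutations, with $\sigma$ uniform too. For each choice of these permutations, every atom of $T_{\rm mid}$ becomes a constant or a literal over $a$. This gives an average of the required form. The remaining operators $A_i$, $i\in I$, preserve that form, and the claim is proved.

\textbf{Positivity:} By the claim, $g_S=\sum_T\gamma_TT$ on $\Omega$, where all the $T$ are $n$-terms that miss the same block and $\sum_T|\gamma_T|\le4^n\|g\|$. Let $g_{S,\rho}=\sum_T\gamma_TT^\rho$. This is a polynomial over $Y$ of degree at most $n$ and norm at most $8^n\|g\|$. By \eqref{eq:cut} and \eqref{eq:orth},
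\[
M(g^2)=\sum_{|S|\le2n}\ \avg_\rho\; g_{S,\rho}^2\qquad\text{on }Z .
\]
There are at most $h^{2n}$ sets $S$ in the sum. Applying $E$, we obtain $E'[g^2]\ge-h^{2n}64^n\delta\|g\|^2$.
\end{proof}

We can now translate whole systems of equations.

\begin{thm}\label{thm:encoding}
Let $\cP$ be a set of $s$ polynomials of degree at most 2 in Boolean variables, with integer coefficients. Let $h>2n$, and let $m\ge2n$ be a power of two with $\|p\|\le m$ for all $p\in\cP$. There is a 3-CNF formula $F$ with $O(shm\log m)$ clauses such that:
\begin{enumerate}
\item Every $p\in\cP$ can be written as $\sum_{C\in F}r_C\,p(C)$, where each nonzero $r_C$ is, up to sign, $1$ or a variable, and $\deg r_C+\deg p(C)\le3$.
\item If $\cP$ has a nonnegative $4n$-design, then $F$ has a nonnegative $2n$-design.
\item If $\cP$ has a $\delta$-positive $4n$-design and $h>2n(2n+1)$, then $F$ has an $(8h)^{2ns}\delta$-positive $2n$-design.
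\end{enumerate}
\end{thm}

\begin{proof}
Write each $p\in\cP$ as $\sum_{j=1}^m\mu_j-\sum_{j=1}^m\mu'_j$, where each $\mu_j$ and $\mu_j'$ is $0$ or a monomial of degree at most 2. Take new variables $a_j,a'_j$ for $p$. The formula $F$ contains the usual clauses defining $a_j=\mu_j$ and $a'_j=\mu'_j$, together with $\Net_h(a,a')$.

If $\mu_j=xy$, the defining clause polynomials are $a_j(1-x)$, $a_j(1-y)$ and $xy(1-a_j)$, and
\[
a_j-xy=a_j(1-x)+x\cdot a_j(1-y)-xy(1-a_j).
\]
If $\mu_j=x$, then $a_j-x=a_j(1-x)-x(1-a_j)$. If $\mu_j$ is a constant, then $a_j-\mu_j$ is, up to sign, the polynomial of a unit clause. Together with Observation~\ref{obs:net} this proves (1).

Let $E$ be a $4n$-design for $\cP$. Let $\theta$ be the substitution that replaces every $a_j$ by $\mu_j$ and every $a_j'$ by $\mu_j'$. It at most doubles the degree and does not increase the norm. It maps the defining clauses to $0$, and it maps $|a|-|a'|$ to the corresponding $p$. So $E\circ\theta$ is a $2n$-design for the defining clauses and the $s$ polynomials $|a|-|a'|$, and it is $\delta$-positive if $E$ is.

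The image under $\theta$ of a conjunction of at most $2n$ literals is a $0/1$-valued function of at most $4n$ variables. It is therefore a sum of conjunctions of at most $4n$ literals, and so $E\circ\theta$ is nonnegative if $E$ is. Now (2) and (3) follow by applying Lemma~\ref{lem:net} to the $s$ linear polynomials, one after the other.
\end{proof}

\section{Lower bounds for CNF formulas}\label{sec:bounds}

We apply Theorem~\ref{thm:encoding} to $\Sq_b(4n)$, with $s=4n+3$ and $m=O(n^2)$. Let $F_n$ be the formula obtained for $b=2$ and $h=2n(2n+1)+1$. It has $O(n^5\log n)$ clauses. Let $G_n$ be the formula obtained for $b=1$ and $h=2n+1$. It has $O(n^4\log n)$ clauses. Both can be constructed in time polynomial in $n$. Throughout this section $n$ is sufficiently large.

We have $W=2^{4n+1}-1$ and $(8h)^{2ns}=2^{O(n^2\log n)}$. Theorems~\ref{thm:base} and~\ref{thm:encoding} therefore give:

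\begin{cor}\label{cor:designs}
$F_n$ has a $\delta_n$-positive $2n$-design, where $\delta_n=2^{-2^{4n}}$. The formula $G_n$ has a nonnegative $2n$-design.
\end{cor}

\subsection{Coefficient size}

A design that is almost positive forces large numbers in any refutation. The second part of the next lemma follows the simulation of \PC\ by \SOS\ from \cite{Ber18,Hak21}.

\begin{lem}\label{lem:large}
Let $F$ be a 3-CNF formula in $N$ variables with a $\delta$-positive $2n$-design $E$, where $n\ge3$ and $\delta>0$.
\begin{enumerate}
\item In every \SOS\ refutation of $F$ of degree at most $2n$, the function $\sum_jr_jp_j$ has absolute value at least $1/(18^N\delta)$ at some Boolean point.
\item Suppose that a \PC\ refutation of $F$ over $\mathbb Q$ has degree at most $n$ and $\tau$ lines. If $B\ge1$ bounds the norms of its lines and the absolute values of its scalars, then $(5B^4)^\tau\ge1/\delta$.
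\end{enumerate}
\end{lem}

\begin{proof}
(1) By M\"obius inversion, every $g$ satisfies $\|g\|\le3^N\max_\xi|g(\xi)|$, where $\xi$ ranges over the Boolean cube. Hence $\|g\|^2\le18^N\avg_\xi g(\xi)^2$. Applying $E$ to the refutation gives
\[
1=-\sum_k\lambda_kE[g_k^2]\le\delta\sum_k\lambda_k\|g_k\|^2\le18^N\delta\max_\xi\sum_k\lambda_kg_k(\xi)^2 .
\]
The statement follows because $\sum_k\lambda_kg_k^2=-1-\sum_jr_jp_j$.

(2) Let $\eta_i$ be the maximum of $0$ and the values $E[p^2]$ over the first $i$ lines $p$. If line $i$ is an axiom $p$, then $E[p^2]=0$. For the two rules we use the identities
\[
(\alpha p+\beta q)^2=2\alpha^2p^2+2\beta^2q^2-(\alpha p-\beta q)^2,\qquad(\ell p)^2=p^2-(p-\ell p)^2,
\]
where $\ell$ is a literal. In both cases $E$ is at most $4B^2\eta_{i-1}+4B^4\delta$ on the square of the new line. So $\eta_i+\delta\le5B^4(\eta_{i-1}+\delta)$. Since $\eta_0=0$ and the last line is $1$, we get $1\le(5B^4)^\tau\delta$.
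\end{proof}

\begin{thm}\label{thm:bits}
The 3-CNF formulas $F_n$ have $O(n^5\log n)$ clauses. They have refutations of degree 3 and polynomial monomial size in \SOS\ and in \PC\ over $\mathbb Q$. However:
\begin{enumerate}
\item In every \SOS\ refutation of $F_n$ of degree at most $2n$, some multiplier has a coefficient of absolute value at least $2^{2^n}$.
\item Every \PC\ refutation of $F_n$ over $\mathbb Q$ of degree at most $n$ has bit size at least $2^n$.
\end{enumerate}
\end{thm}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:upper} and Theorem~\ref{thm:encoding}(1).

Let $N=O(n^5\log n)$ be the number of variables. There are at most $4^N$ conjunctions. If all coefficients of the multipliers are at most $R$ in absolute value, then $|\sum_jr_jp_j|\le2^{O(n^5\log n)}R$ on the cube. By Corollary~\ref{cor:designs} and Lemma~\ref{lem:large}(1), $\log_2R\ge2^{4n}-O(n^5\log n)\ge2^n$.

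For a \PC\ refutation of degree at most $n$ and bit size $S$, we can use Lemma~\ref{lem:large}(2) with $\tau\le S$ and $B=S2^{S+n}$. This gives $S\cdot O(S+n)\ge2^{4n}$, and so $S\ge2^n$.
\end{proof}

Part (1) refers only to the multipliers. It therefore holds as well when the sum of squares is given by a Gram matrix.

\begin{obs}
The semidefinite program that searches for a $0$-positive $2n$-design for $F_n$ is infeasible. Still, the design of Corollary~\ref{cor:designs} satisfies all its linear constraints, and the least eigenvalue of its moment matrix is at least $-2^N\delta_n$. So the program becomes feasible if the semidefinite constraint is relaxed by a doubly exponentially small amount.
\end{obs}

\subsection{Monomial size versus bit size}

To remove the bound on the degree we use the well known combination of XOR substitution and random restrictions, see for example \cite{BS09}.

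\begin{lem}\label{lem:xor}
Let $F$ be a 3-CNF formula and $n\ge3$. Suppose that a refutation of $F[\oplus]$ in \PC, \SA\ or \SOS\ is written with fewer than $(4/3)^n$ different conjunctions. Then it can be turned into a refutation of $F$ by fixing some variables and renaming the others as literals of $F$, in such a way that every surviving conjunction has at most $n$ variables. The new refutation has degree at most $n$ in \PC, and at most $2n$ in \SA\ and \SOS.
\end{lem}

\begin{proof}
Independently for each variable $x$ of $F$, choose one of $x',x''$ at random and give it a random value. Rename the other one as $x$ or $1-x$, so that $x'\oplus x''=x$. Every clause polynomial of $F[\oplus]$ becomes $0$ or a clause polynomial of $F$, and the refutation remains valid. A conjunction that mentions more than $n$ pairs survives with probability less than $(3/4)^n$. By the union bound, some choice sets all these conjunctions to $0$.
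\end{proof}

In the other direction, substituting $x'+x''-2x'x''$ for each $x$ turns $p(C)$ into a sum of clause polynomials of $F[\oplus]$. Hence our refutations of degree 3 give refutations of degree 6 for the substituted formulas, with a polynomial increase in size.

\begin{thm}\label{thm:bitsize}
The 6-CNF formulas $F_n[\oplus]$ have $O(n^5\log n)$ clauses. They have refutations of degree 6 and polynomial monomial size in \SOS\ and in \PC\ over $\mathbb Q$. Every refutation of $F_n[\oplus]$ in either system has bit size at least $(4/3)^n$.
\end{thm}

\begin{proof}
The upper bounds were just explained. Suppose that a refutation has bit size $S<(4/3)^n$, and apply Lemma~\ref{lem:xor}. In the case of \SOS, the function $\sum_jr_jp_j$ has absolute value at most $S2^S$ everywhere, before the restriction and hence after it. This contradicts Lemma~\ref{lem:large}(1) for $F_n$. In the case of \PC, the restricted refutation has at most $S$ lines, and $B=S2^{S+n}$ bounds its norms and scalars. This contradicts Lemma~\ref{lem:large}(2).
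\end{proof}

\subsection{Sherali--Adams versus Polynomial Calculus}

For $b=1$ the \PC\ refutation has small coefficients, while the pebbling argument still applies. This gives the second separation.

\begin{thm}\label{thm:SA}
The 3-CNF formulas $G_n$ have $O(n^4\log n)$ clauses. They have \PC\ refutations of degree 3 over every field, but no \SA\ refutation of degree at most $2n$. The 6-CNF formulas $G_n[\oplus]$ have \PC\ refutations of degree 6 over every field, but all their \SA\ refutations have monomial size at least $(4/3)^n$. The \PC\ refutations have polynomial monomial size, and over $\mathbb Q$ also polynomial bit size.
\end{thm}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:upper}, Theorem~\ref{thm:encoding}(1) and the substitution above, all of which are valid over every field when $b=1$. The degree lower bound follows from the nonnegative design of Corollary~\ref{cor:designs}. The size lower bound then follows from Lemma~\ref{lem:xor}.
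\end{proof}

\section{Conclusions and Open Questions}

We have shown that two phenomena known for general polynomial equations already occur for CNF formulas. Constant degree refutations in \SOS\ and in \PC\ over $\mathbb Q$ may need exponentially many bits, and \SA\ does not simulate \PC\ over the reals. In particular, no algorithm can write down in polynomial time, with coefficients in binary, an \SOS\ refutation of every 3-CNF formula that has one of degree 3. Both lower bounds come from one set of pebble configurations that is closed under the moves of the game. Theorem~\ref{thm:encoding} does not depend on this example, and it can be applied to other lower bounds for quadratic equations.

Our results concern the length of refutations, and not the difficulty of deciding whether one exists. The large coefficients needed for $F_n$ are computed by small arithmetic circuits. It remains open whether the existence of an \SOS\ refutation of a fixed degree for a 3-CNF formula can be decided in polynomial time.

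In terms of the number $N$ of clauses, our degree bounds are $N^{1/5-o(1)}$ for small coefficients in \SOS\ and $N^{1/4-o(1)}$ for \SA. We do not expect these exponents to be optimal. It would be interesting to know whether there are CNF formulas with constant \PC\ degree over the reals and almost linear \SA\ degree.

\begin{thebibliography}{dRMNR21}

\bibitem[Ben64]{Ben64} V.~E. Bene\v s. Optimal rearrangeable multistage connecting networks. \emph{Bell System Technical Journal}, 43(4), 1964.

\bibitem[BS09]{BS09} E.~Ben-Sasson. Size-space tradeoffs for resolution. \emph{SIAM Journal on Computing}, 38(6), 2009.

\bibitem[Ber18]{Ber18} C.~Berkholz. The relation between polynomial calculus, Sherali-Adams, and sum-of-squares proofs. In \emph{STACS}, 2018.

\bibitem[BMV25]{BMV25} A.~Bortolotti, M.~Mastrolilli, and L.~F. Vargas. On the degree automatability of sum-of-squares proofs. In \emph{ICALP}, 2025.

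\bibitem[BCIP02]{BCIP02} J.~Buresh-Oppenheim, M.~Clegg, R.~Impagliazzo, and T.~Pitassi. Homogenization and the polynomial calculus. \emph{Computational Complexity}, 11, 2002.

\bibitem[Chu89]{Chu89} F.~R.~K. Chung. Pebbling in hypercubes. \emph{SIAM Journal on Discrete Mathematics}, 2(4), 1989.

\bibitem[CEI96]{CEI96} M.~Clegg, J.~Edmonds, and R.~Impagliazzo. Using the Groebner basis algorithm to find proofs of unsatisfiability. In \emph{STOC}, 1996.

\bibitem[DMR09]{DMR09} S.~Dantchev, B.~Martin, and M.~Rhodes. Tight rank lower bounds for the Sherali--Adams proof system. \emph{Theoretical Computer Science}, 410, 2009.

\bibitem[dRMNR21]{dRMNR21} S.~F. de Rezende, O.~Meir, J.~Nordstr\"om, and R.~Robere. Nullstellensatz size-degree trade-offs from reversible pebbling. \emph{Computational Complexity}, 30, 2021.

\bibitem[ES81]{ES81} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Annals of Statistics}, 9(3), 1981.

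\bibitem[FKP19]{FKP19} N.~Fleming, P.~Kothari, and T.~Pitassi. Semialgebraic proofs and efficient algorithm design. \emph{Foundations and Trends in Theoretical Computer Science}, 14, 2019.

\bibitem[GHJ$^+$24]{GHJ24} M.~G\"o\"os, A.~Hollender, S.~Jain, G.~Maystre, W.~Pires, R.~Robere, and R.~Tao. Separations in proof complexity and TFNP. \emph{Journal of the ACM}, 71(4), 2024.

\bibitem[Got66]{Got66} D.~H. Gottlieb. A certain class of incidence matrices. \emph{Proceedings of the AMS}, 17, 1966.

\bibitem[Gri01]{Gri01} D.~Grigoriev. Complexity of Positivstellensatz proofs for the knapsack. \emph{Computational Complexity}, 10(2), 2001.

\bibitem[Hak21]{Hak21} T.~Hakoniemi. Monomial size vs.\ bit-complexity in sums-of-squares and polynomial calculus. In \emph{LICS}, 2021.

\bibitem[JT26]{JT26} L.-M. Jaser and J.~Tor\'an. Pebble games and algebraic proof systems. \emph{Logical Methods in Computer Science}, 22(2):12:1--12:16, 2026.

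\bibitem[Kil88]{Kil88} J.~Kilian. Founding cryptography on oblivious transfer. In \emph{STOC}, 1988.

\bibitem[O'D17]{OD17} R.~O'Donnell. SOS is not obviously automatizable, even approximately. In \emph{ITCS}, 2017.

\bibitem[Pot19]{Pot19} A.~Potechin. Sum of squares lower bounds from symmetry and a good story. In \emph{ITCS}, 2019.

\bibitem[RW17]{RW17} P.~Raghavendra and B.~Weitz. On the bit complexity of sum-of-squares proofs. In \emph{ICALP}, 2017.

\end{thebibliography}

\end{document}
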